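\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\as}{\mathrm{as}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp estimates for the inner maximal affine surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subset\R^n$ and $0\le p\le n$, let $IS_p(K)$ be the largest $L_p$-affine surface area of a convex body contained in $K$. We show that $IS_p(K)$ is at least
\[
c\ n^{-\frac{\min\{p,1\}}{2}}\left(\frac{L_{B^n_2}}{L_K}\right)^{\frac{np}{n+p}}
\]
times its value for a Euclidean ball of the same volume, where $L_K$ is the isotropic constant. The estimate of Giladi, Huang, Sch\"utt and Werner has the factor $n^{-5/6}$ and twice this exponent on $L_K$. We also prove that both of our exponents are optimal. In particular, every convex body of volume one contains a convex body of affine surface area at least $c/\sqrt n$, and the unit cube contains none of affine surface area larger than $C/\sqrt n$.
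\end{abstract}

\section{Introduction}

A theorem of F. John \cite{John} singles out, inside every convex body $K\subset\R^n$, one ellipsoid of largest volume. K. Ball \cite{Ball} found out how small this ellipsoid can be: the worst body is the simplex, and among symmetric bodies it is the cube. This paper treats the corresponding question for affine surface area. We ask how small
\[
IS_p(K)=\sup_{M\subseteq K}\as_p(M),\qquad 0\le p\le n,
\]
can be when the volume $|K|$ is given. The supremum runs over convex bodies $M$, and $\as_p$ is the $L_p$-affine surface area \cite{Lutwak,Hug,SW}, recalled in (\ref{def}) below. For $p=1$ it is Blaschke's affine surface area.

In the plane and for $p=1$, I. B\'ar\'any \cite{Barany} determined the maximizing body and identified it with the limit shape of the convex lattice polygons in $K$. In any dimension, R. Schneider \cite{SchneiderElliptic} showed that a body of elliptic type is its own unique maximizer. The size of $IS_p(K)$ for general $K$ was first studied by O. Giladi, H. Huang, C. Sch\"utt and E. M. Werner \cite{GHSW}. Write $B=B^n_2$ for the Euclidean unit ball and put
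\begin{equation}\label{Rp}
R_p(K)=\frac{IS_p(K)}{|K|^{\frac{n-p}{n+p}}}\bigg/\frac{IS_p(B)}{|B|^{\frac{n-p}{n+p}}}.
\end{equation}
Their main theorem, which rests on the thin shell estimate of O. Gu\'edon and E. Milman \cite{GM}, reads
\begin{equation}\label{old}
\frac1{n^{5/6}}\left(\frac{c}{L_K}\right)^{\frac{2np}{n+p}}\le R_p(K)\le 1,
\end{equation}
where $L_K$ is the isotropic constant. S. Hoehner \cite{Hoehner} extended the notion to the Orlicz setting. S. Egler and E. M. Werner \cite{EW} extended it to functions, and for $p=1$ lowered the exponent $\frac56$ to $\frac56-\frac1{n+1}$.

Since then B. Klartag and J. Lehec have proved that $L_K$ is bounded \cite{KLslicing} and have established the thin shell conjecture \cite{KLthin}, see also \cite{CK}. The Kannan--Lov\'asz--Simonovits (KLS) conjecture has been proved as well \cite{BK,BKL,SZ}. If the thin shell theorem is inserted in the proof of (\ref{old}), then $n^{5/6}$ becomes $n^{1/2}$, for all $p$, and the exponent of $L_K$ stays as it is. We regard this as the bound to improve upon. Our main theorem is the following.

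\vskip 2mm
\noindent
{\bf Theorem \ref{main}.} {\em There is an absolute constant $c>0$ such that for all $n\ge2$, all $0\le p\le n$ and all convex bodies $K\subset\R^n$,
\[
\frac{c}{n^{\min\{p,1\}/2}}\left(\frac{L_B}{L_K}\right)^{\frac{np}{n+p}}\le R_p(K)\le1 .
\]}

For $p<1$ this gains a power of $n$. For all $p$ it halves the exponent of $L_K$, a gain that is exponential in $p$, and it replaces the unspecified constant in the base by $L_B$, the largest value possible.

We then show that neither exponent can be improved. Theorem \ref{cube} states that the cube $Q=[-1,1]^n$ satisfies
\[
R_p(Q)\le\frac{C\,e^{-cp}}{n^{\min\{p,1\}/2}},\qquad 0\le p\le \frac n2 .
\]
Hence, for every fixed $p$, the infimum of $R_p(K)$ over all $K$ has the exact order $n^{-\min\{p,1\}/2}$. To our knowledge it was not known before whether any negative power of $n$ is needed in (\ref{old}). Theorem \ref{exponent} shows that $\frac{np}{n+p}$ cannot be replaced by $\theta\frac{np}{n+p}$ with $\theta<1$.

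The test body in \cite{GHSW} is the intersection of $K$ with a ball. For $p\le1$ we modify this idea and bend the facets of $K$ slightly. For $p\ge 1$ we use a different body, namely a solution of the internal Urysohn problem studied by S. S. Kutateladze \cite{Kut1,Kut2}. The Cheeger constant of $K$ controls the Lagrange multiplier of that problem, and the multiplier controls the curvature. The estimate for the cube combines Steiner symmetrization with a weighted, continuous form of the bound $\sqrt n$ for the total influence of a monotone set, see \cite{OD,KMS} for that circle of ideas.

\section{Background and definitions}

We assume $n\ge2$ and $0\le p\le n$. The letters $c,C,c_1,\dots$ stand for positive absolute constants, and $\|\cdot\|$ is the Euclidean norm. We abbreviate
\[
\alpha=\frac p{n+p}\in\Big[0,\frac12\Big],\qquad r=\frac{n(p-1)}{n+p}=(n+1)\alpha-1=(1-\alpha)(p-1).
\]
A convex body $M$ has centroid $g(M)$, support function $h_M$ and surface area measure $S_M$. We write $\sigma$ for the uniform probability measure on $S^{n-1}$, and $w(M)=\int h_M\,d\sigma$. This is half the mean width, and it is translation invariant. General references are \cite{SchneiderBook,BGVV}.

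As in \cite{GHSW}, the $L_p$-affine surface area of a body is always computed from its own centroid:
\begin{equation}\label{def}
\as_p(M)=\int_{\partial M}\kappa(x)^{\alpha}\,\langle x-g(M),N(x)\rangle^{-r}\,d\mu(x).
\end{equation}
Here $\kappa$ is the generalized Gauss--Kronecker curvature, $N$ the outer unit normal and $\mu$ the surface measure, and $\as_0(M)=n|M|$. Let $f_M$ be the density of the absolutely continuous part of $S_M$ with respect to the spherical Lebesgue measure $n|B|\sigma$. D. Hug \cite{Hug} proved that for $p>0$ and every convex body $M$,
\begin{equation}\label{sphere}
\as_p(M)=n|B|\int_{S^{n-1}}f_M^{1-\alpha}\,h_{M-g(M)}^{-r}\,d\sigma .
\end{equation}
Since $\kappa\,d\mu$ is the absolutely continuous part of the Gaussian curvature measure, every Borel function $\phi\ge0$ on the sphere satisfies
\begin{equation}\label{gauss}
\int_{\partial M}\phi(N)\,\kappa\,d\mu\le n|B|\int_{S^{n-1}}\phi\,d\sigma .
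\end{equation}

One has $IS_p(B)=n|B|$, so $R_p(K)=IS_p(K)/(n|B|^{2\alpha}|K|^{1-2\alpha})$. The functional $R_p$ is affine invariant and continuous in the Hausdorff metric \cite{GHSW}. H\"older's inequality and (\ref{gauss}) give $\as_p(M)\le n|M|^{1-\alpha}|(M-g(M))^\circ|^\alpha$, and therefore
\begin{equation}\label{holder}
R_p(K)\le\sup_{M\subseteq K}\left(\frac{|M|}{|K|}\right)^{1-2\alpha}\left(\frac{|M|\,|(M-g(M))^\circ|}{|B|^2}\right)^{\alpha}.
\end{equation}
The last bracket is at most $1$ by the Blaschke--Santal\'o inequality, so $R_p(K)\le1$. H\"older's inequality also shows that $\log\as_p(M)$ is convex in $\alpha$, as in \cite{Lutwak,WY}. Taking the supremum over $M$,
\begin{equation}\label{convex}
\alpha\mapsto\log R_p(K)\ \text{ is convex on }\ [0,\tfrac12],\qquad R_0(K)=1 .
\end{equation}

We use two known properties of Steiner symmetrization.

\vskip 1mm\noindent
(S1) It does not decrease $\as_1$, see \cite{Hug}. Indeed, if $M=\{(y,t):f_1(y)\le t\le-f_2(y)\}$ with convex $f_1,f_2$, then $\as_1(M)=\sum_j\int(\det\nabla^2f_j)^{1/(n+1)}dy$. Symmetrization replaces both functions by their average, and $\det^{1/(n+1)}$ is concave on the positive semidefinite matrices of order $n-1$.

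\vskip 1mm\noindent
(S2) It does not decrease $\pi(M)=\min_{z\in \mathrm{int}\,M}|(M-z)^\circ|$, by M. Meyer and A. Pajor \cite{MP}, see also \cite{MR}.

\vskip 1mm
The isotropic constant is $L_K=(\det\mathrm{Cov}(K))^{1/(2n)}|K|^{-1/n}$, where $\mathrm{Cov}(K)$ is the covariance matrix of a random vector $X$ uniformly distributed in $K$. We put
\[
\ell(K)=L_B/L_K\le1 .
\]
Call $K$ {\em normalized} if $g(K)=0$ and $\mathrm{Cov}(K)=\mathrm{Cov}(B)=\frac1{n+2}\mathrm{Id}$. Every convex body has a normalized affine image. A normalized body satisfies
\begin{equation}\label{normal}
\frac{|K|}{|B|}=\ell(K)^n,\qquad \E\|X\|^2=\frac n{n+2},\qquad \frac1{\sqrt n}B\subseteq K,
\end{equation}
where the inclusion is from \cite{KLS}. Its Cheeger constant $\psi_K$ is the largest number such that, for all Borel sets $A\subseteq K$,
\begin{equation}\label{cheeger}
\liminf_{\eps\to0^+}\frac{|(A+\eps B)\cap K|-|A|}{\eps}\ge\psi_K\min\{|A|,|K\setminus A|\}.
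\end{equation}
For general $K$, $\psi_K$ refers to a normalized image. In this normalization the slicing theorem \cite{KLslicing}, the thin shell theorem \cite{KLthin} and the KLS theorem \cite{BK,BKL,SZ} state, respectively, that
\begin{equation}\label{deep}
\ell(K)\ge c,\qquad \mathrm{Var}\,\|X\|^2\le\frac Cn,\qquad \psi_K\ge c\sqrt n .
\end{equation}

\section{Main results}

\subsection{Lower estimates}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that for all $n\ge2$, all $0\le p\le n$ and all convex bodies $K\subset\R^n$,
\[
\frac{c}{n^{\min\{p,1\}/2}}\left(\frac{L_B}{L_K}\right)^{\frac{np}{n+p}}\le R_p(K)\le1 .
\]
\end{thm}

The right inequality is the one in (\ref{old}). For $p\ge1$ the left inequality comes from an estimate with explicit constants, whose proof uses nothing from (\ref{deep}).

\begin{thm}\label{explicit}
For all $1\le p\le n$ and all convex bodies $K\subset\R^n$,
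\[
R_p(K)\ge\left(\frac{\max\{p-1,\psi_K\}}{e\,n}\right)^{\frac n{n+p}}\left(\frac{L_B}{L_K}\right)^{\frac{np}{n+p}} .
\]
\end{thm}

When $p$ is proportional to $n$, the first factor is bounded below independently of the dimension. The KLS theorem is needed for Theorem \ref{main} only in the range $1<p<1+\sqrt n$.

\subsection{Optimality}

The first result concerns the power of $n$.

\begin{thm}\label{cube}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and all $0\le p\le n/2$, the cube $Q=[-1,1]^n$ satisfies
\[
R_p(Q)\le\frac{C\,e^{-cp}}{n^{\min\{p,1\}/2}} .
\]
\end{thm}

Theorems \ref{main} and \ref{cube}, together with $\ell(K)\ge c$, give the following corollary. Its last assertion uses that $n|B|^{2/(n+1)}$ lies between two positive absolute constants.

\begin{cor}\label{order}
For all $n\ge2$ and all $0\le p\le n/2$,
\[
\frac{c\,e^{-Cp}}{n^{\min\{p,1\}/2}}\le\inf_{K\subset\R^n}R_p(K)\le\frac{C\,e^{-cp}}{n^{\min\{p,1\}/2}} .
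\]
In particular, $c/\sqrt n\le\inf_{|K|=1}IS_1(K)\le IS_1([0,1]^n)\le C/\sqrt n$.
\end{cor}

The second result concerns the power of the isotropic constant.

\begin{thm}\label{exponent}
For every $0<\theta<1$ there are $\delta>0$ and centrally symmetric convex bodies $K_n\subset\R^n$ such that for all large $n$ and all $0\le p\le\delta n$,
\[
R_p(K_n)\le e^{-\delta p}\left(\frac{L_B}{L_{K_n}}\right)^{\theta\frac{np}{n+p}} .
\]
\end{thm}

Taking $p=\delta n$, we see that Theorem \ref{main} fails with the exponent $\theta\frac{np}{n+p}$, even if its first factor is replaced by an arbitrary negative power of $n$.

\begin{rmk}
Some restriction on $p$ is necessary in Theorem \ref{cube}, because $R_n(K)=1$ for all $K$. We do not determine the order of $\inf_KR_p(K)$ when $p/n\to1$, nor the best constants in Corollary \ref{order}.
\end{rmk}

\section{Proofs}

We begin with a penalized form of the internal Urysohn problem. Part (i) of the lemma says that a ball is a Blaschke summand of the solution. Optimality conditions of this kind are due to Kutateladze \cite{Kut1,Kut2} and go back to A. D. Aleksandrov. We include the short proof.

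\begin{lem}\label{urysohn}
Let $K$ be normalized and let $\tau>0$. The functional $|M|e^{-\tau w(M)}$ attains its maximum over the compact convex subsets of $K$ at a convex body $M$, and
\begin{itemize}
\item[(i)] $S_M\ge\tau|M|\,\sigma$,
\item[(ii)] $|M|\ge|K|/2$ if $\tau<\psi_K$,
\item[(iii)] $|M|e^{-\tau w(M)}\ge|K|e^{-1-\tau}$.
\end{itemize}
\end{lem}

\begin{proof}
The maximum exists by Blaschke's selection theorem. It is positive, so $M$ has interior points.

(i) Let $\phi\ge0$ be continuous on $S^{n-1}$. For small $t>0$ consider
\[
M_t=\{x:\ \langle x,u\rangle\le h_M(u)-t\phi(u)\ \text{ for all }u\in S^{n-1}\}\subseteq M .
\]
Then $w(M_t)\le w(M)-t\int\phi\,d\sigma$. Aleksandrov's variational lemma \cite[Section 7.5]{SchneiderBook} gives $|M_t|=|M|-t\int\phi\,dS_M+o(t)$. Since $M$ is a maximizer, $\int\phi\,dS_M\ge\tau|M|\int\phi\,d\sigma$.

(ii) We have $w((M+\eps B)\cap K)\le w(M)+\eps$, so maximality gives $|(M+\eps B)\cap K|\le e^{\tau\eps}|M|$. If $|M|\le|K|/2$, then (\ref{cheeger}) implies $\psi_K\le\tau$.

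(iii) As $w(K\cap B)\le1$, it suffices to show that $|K\cap B|\ge|K|/e$. This is a known variant of Gr\"unbaum's inequality. The distribution function $\Phi$ of $\|X\|^2$ is continuous, and it is log-concave by the Brunn--Minkowski inequality. Since $\Phi(\|X\|^2)$ is uniform on $[0,1]$, Jensen's inequality yields
\[
\log\Phi(1)\ge\log\Phi(\E\|X\|^2)\ge\E\log\Phi(\|X\|^2)=-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume that $K$ is normalized. If $\psi_K\le p-1$, let $\tau=p-1$. Otherwise take any $\tau$ with $p-1<\tau<\psi_K$. Let $M$ be the body of Lemma \ref{urysohn}, and write $v=|M|/|K|$ and $w=w(M)$.

By part (i) of the lemma, $f_M\ge\tau|M|/(n|B|)$ almost everywhere. Since $r\ge0$, Jensen's inequality gives $\int h_{M-g(M)}^{-r}\,d\sigma\ge w^{-r}$. Thus (\ref{sphere}) implies $\as_p(M)\ge(n|B|)^\alpha(\tau|M|)^{1-\alpha}w^{-r}$. With (\ref{normal}) and $r=(1-\alpha)(p-1)$ we obtain
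\begin{equation}\label{step}
R_p(K)\ge\left(\frac\tau n\ v\,w^{-(p-1)}\right)^{1-\alpha}\ell(K)^{n\alpha}.
\end{equation}
Put $a=(p-1)/\tau\in[0,1]$. Part (iii) says that $e^{-\tau(w-1)}\ge(ev)^{-1}$. As $w\le e^{w-1}$,
\[
v\,w^{-(p-1)}\ge v\,(ev)^{-a}=e^{-1}(ev)^{1-a}.
\]
Either $a=1$, or $\tau<\psi_K$ and $ev\ge1$ by part (ii). In both cases the last expression is at least $1/e$. We insert this in (\ref{step}), and in the second case let $\tau\to\psi_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound was noted after (\ref{holder}). For $p\ge1$ the lower bound follows from Theorem \ref{explicit} and $\psi_K\ge c\sqrt n$. The case $p=0$ is trivial.

Let $0<p\le1$. By continuity and affine invariance we may assume that $K$ is a normalized polytope, with gauge $\|\cdot\|_K$. Put $m=\frac n{n+2}$. By (\ref{deep}) and Chebyshev's inequality there is an absolute constant $A\ge1$ such that $\delta=A/\sqrt n$ satisfies
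\begin{equation}\label{shell}
\mathbb P\big(\,\big|\|X\|^2-m\big|\ge\delta\,\big)\le0.01 .
\end{equation}
Let $\eps=1/(100A\sqrt n)$, so that $\eps\delta=1/(100n)$, and define the convex body
\[
M=\{x\in K:\ F(x)\le1\},\qquad F(x)=\|x\|_K+\eps\,(\|x\|^2-m+\delta).
\]

{\em Volume and centroid.} If $\|x\|_K\le1-\frac1{50n}$ and $\|x\|^2\le m+\delta$, then $x\in M$. The first condition fails on at most $0.02$ of the volume of $K$, so $|K\setminus M|\le0.03|K|$. Let $g=g(M)$. Since $\int_Mx\,dx=-\int_{K\setminus M}x\,dx$, the Cauchy--Schwarz inequality, applied in the direction of $g$, gives
\[
\|g\|\le\frac{\sqrt{0.03}}{0.97\sqrt{n+2}}\le\frac1{4\sqrt n}.
\]
If $\|x\|\le\frac1{2\sqrt n}$, then $\|x\|_K\le\frac12$ by (\ref{normal}), and $\|x\|^2\le m$. So $F(x)\le\frac12+\eps\delta<1$. Hence $M\supseteq\frac1{2\sqrt n}B$, and
\begin{equation}\label{shift}
\langle x-g,N(x)\rangle\ge\tfrac12\langle x,N(x)\rangle\qquad\text{for almost all }x\in\partial M .
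\end{equation}

{\em The curved part of the boundary.} Let $\Gamma_1=\partial M\cap\partial K$, let $\Gamma_2=\{x\in\partial M:\|x\|>4\}$, and let $\Gamma=\partial M\setminus(\Gamma_1\cup\Gamma_2)$. Consider the cones over these sets with apex $0$. On $\Gamma_1$ we have $\|x\|^2\le m-\delta$, so the cone over $\Gamma_1$ has volume at most $0.01|K|$ by (\ref{shell}). At least $1-2^{-n}\ge\frac34$ of the cone over $\Gamma_2$ lies in $K\setminus2B$, and $|K\setminus2B|\le|K|/4$ by Markov's inequality. So this cone has volume at most $|K|/3$. Therefore
\begin{equation}\label{cone}
\frac1n\int_\Gamma\langle x,N\rangle\,d\mu\ge\Big(0.97-0.01-\frac13\Big)|K|\ge\frac{|K|}2 .
\end{equation}

{\em Curvature.} Almost every $x\in\Gamma$ is interior to the cone over a facet of $K$, where $\|\cdot\|_K$ is linear. Near such a point, $\partial M=\{F=1\}$ is a piece of a sphere of radius
\[
\frac{\|\nabla F(x)\|}{2\eps}=\frac{\langle x,\nabla F(x)\rangle}{2\eps\langle x,N\rangle}
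=\frac{\|x\|_K+2\eps\|x\|^2}{2\eps\langle x,N\rangle}\le\frac1{\eps\langle x,N\rangle}.
\]
As $\langle x,N\rangle\le4$ on $\Gamma$, it follows that $\kappa/\langle x,N\rangle^{n+1}\ge\eps^{n-1}/16\ge\eps^n$.

Now $-r=1-(n+1)\alpha\in[0,1]$. By (\ref{shift}) and (\ref{cone}),
\[
\as_p(M)\ge\frac12\int_\Gamma\left(\frac{\kappa}{\langle x,N\rangle^{n+1}}\right)^\alpha\langle x,N\rangle\,d\mu\ge\frac14\,\eps^{n\alpha}\,n|K| .
\]
With (\ref{normal}) this becomes $R_p(K)\ge\frac14(\eps\,\ell(K)^2)^{n\alpha}$. Finally, $n\alpha\le p\le1$ and $c/\sqrt n\le\eps\,\ell(K)\le1$. Hence $(\eps\,\ell(K))^{n\alpha}\ge c\,n^{-p/2}$, which completes the proof.
\end{proof}

We turn to the upper estimates. The next lemma is the case $p=1$ of Theorem \ref{cube}.

\begin{lem}\label{cube1}
$R_1(Q)\le C/\sqrt n$.
\end{lem}

\begin{proof}
Since $R_1\le1$, we may assume $n\ge8$. As $n|B|^{\frac2{n+1}}|Q|^{\frac{n-1}{n+1}}\ge c\,2^n$, we have to show that $\as_1(M)\le C2^n/\sqrt n$ for every convex body $M\subseteq Q$. Steiner symmetrization in a coordinate direction keeps $M$ inside $Q$. By (S1) we may therefore assume that $M$ is symmetric in all coordinate hyperplanes. Then $x_iN_i(x)\ge0$ for all $i$ and almost all $x\in\partial M$.

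Let $\Sigma=\{x\in\partial M:0<|x_i|<1\text{ for all }i\}$. The coordinate hyperplanes meet $\partial M$ in a null set, and $\kappa=0$ almost everywhere on $\partial M\cap\partial Q$. So only $\Sigma$ contributes to $\as_1(M)$. Put $\xi(t)=t(1-t^2)$ and
\[
G(x)=\prod_{i=1}^n|\xi(x_i)|^{-2/n},\qquad D(x)=\sum_{i=1}^n\xi(x_i)N_i(x)=\sum_{i=1}^n|\xi(x_i)|\,|N_i(x)| .
\]
Both are positive and finite almost everywhere on $\Sigma$. By H\"older's inequality,
\begin{equation}\label{split}
\as_1(M)=\int_\Sigma\kappa^{\frac1{n+1}}d\mu\le\left(\int_\Sigma GD\,d\mu\right)^{\frac n{n+1}}\left(\int_\Sigma\frac{\kappa}{(GD)^n}\,d\mu\right)^{\frac1{n+1}} .
\end{equation}

{\em The first integral.} Let $V_i(x)=G(x)\xi(x_i)$. On almost every line parallel to $e_i$ that meets $Q$, $V_i$ is a constant multiple of $\mathrm{sign}(x_i)|\xi(x_i)|^{1-2/n}$. This function is absolutely continuous on $[-1,1]$ and vanishes at $\pm1$, and $\partial_iV_i=(1-\frac2n)G\,\xi'(x_i)$. Integration along these lines gives $\int_\Sigma V_iN_i\,d\mu=\int_M\partial_iV_i\,dx$. Summing over $i$,
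\[
\int_\Sigma GD\,d\mu\le\int_QG\,\Big|\sum_{i=1}^n\xi'(x_i)\Big|\,dx .
\]
Let $U$ be uniform on $[-1,1]$. Then $\E\xi'(U)=0$ and $\E\xi'(U)^2=\frac45$. As $n\ge8$, the mean of $G^2$ over $Q$ is
\[
\big(\E|\xi(U)|^{-4/n}\big)^n\le\big(\E|\xi(U)|^{-1/2}\big)^8\le C .
\]
The Cauchy--Schwarz inequality and the independence of the coordinates now give
\begin{equation}\label{first}
\int_\Sigma GD\,d\mu\le C\,2^n\sqrt n .
\end{equation}

{\em The second integral.} Let $\omega(y)=\min\{1,y^{-2}\}$, so that $\int_\R\omega=4$. For $0\le a\le1$ and $y\in\R$ we have $a^2e^{-a|y|}\le\omega(y)$. Hence
\[
\frac{(n-1)!}{(GD)^n}=\int_0^\infty t^{n-1}\prod_{i=1}^n\xi(x_i)^2e^{-t|\xi(x_i)||N_i|}\,dt\le\int_0^\infty t^{n-1}\prod_{i=1}^n\omega(tN_i)\,dt .
\]
The right side depends only on $N$. By (\ref{gauss}) and polar coordinates,
\begin{equation}\label{second}
\int_\Sigma\frac\kappa{(GD)^n}\,d\mu\le\frac1{(n-1)!}\int_{\R^n}\prod_{i=1}^n\omega(y_i)\,dy=\frac{4^n}{(n-1)!}.
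\end{equation}
Since $((n-1)!)^{1/(n+1)}\ge cn$, the lemma follows from (\ref{split}), (\ref{first}) and (\ref{second}).
\end{proof}

For large $p$ we use (\ref{holder}), so we need to bound the volume of the polar of a subset. For $x\in\R^n$ let $x_1^*\ge\dots\ge x_n^*$ be the decreasing rearrangement of $|x_1|,\dots,|x_n|$. A body is {\em $1$-symmetric} if it is invariant under permutations and sign changes of the coordinates.

\begin{lem}\label{symm}
Let $K'$ be a $1$-symmetric convex body and let $M\subseteq K'$ be a convex body with $g(M)=0$. Then there is a convex body $\widetilde M\subseteq K'$ with $|\widetilde M|\ge|M|$ such that for all nonzero $x\in\widetilde M$,
\[
|M^\circ|\le2^n\prod_{k=1}^n(x_1^*+\dots+x_k^*)^{-1}.
\]
\end{lem}

\begin{proof}
As $g(M)=0$, the Santal\'o point of $M^\circ$ is $0$, that is, $\pi(M^\circ)=|M|$. Consider the family of convex bodies $P\supseteq(K')^\circ$ with $|P|=|M^\circ|$ and $\pi(P)\ge|M|$. It contains $M^\circ$. It is compact, because its members have fixed volume and contain a fixed ball, and $\pi$ is continuous. Choose a member $P$ that minimizes $\int_P\|x\|^2dx$.

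By (S2), the family is stable under Steiner symmetrization in each of the hyperplanes $\{x_i=0\}$ and $\{x_i=x_j\}$. Symmetrization strictly decreases $\int_P\|x\|^2dx$ unless $P$ is already symmetric in the hyperplane. So $P$ is $1$-symmetric. Then $\widetilde M=P^\circ\subseteq K'$ is $1$-symmetric, and $|\widetilde M|=\pi(P)\ge|M|$.

If $x\in\widetilde M$, then $P\subseteq\{y:\sum_ix_i^*y_i^*\le1\}$. This set consists of $2^nn!$ congruent pieces. In the coordinates $z_k=y_k-y_{k+1}$, with $y_{n+1}=0$, the piece $y_1\ge\dots\ge y_n\ge0$ is the simplex
\[
\Big\{z\in[0,\infty)^n:\ \sum_k(x_1^*+\dots+x_k^*)z_k\le1\Big\}.
\]
Its volume is $\frac1{n!}\prod_k(x_1^*+\dots+x_k^*)^{-1}$, and the claim follows.
\end{proof}

Fix $\beta\ge0$. Let $\nu$ be the probability measure on $[-1,1]$ with density $\rho(t)=Z^{-1}e^{-\beta t^2/2}$, and define
\[
s^2=\int t^2d\nu,\qquad H=\log Z+\frac{\beta s^2}2,\qquad T(t)=\int_{\{|u|\ge|t|\}}|u|\,d\nu(u),
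\]
\[
m_\beta=\frac1{\pi e}\exp\Big(H-\int\log T\,d\nu\Big),\qquad K_{n,\beta}=\{x\in Q:\ \beta\|x\|^2\le\beta s^2n\}.
\]
For $\beta=0$ we have $K_{n,0}=Q$, $H=\log2$ and $T(t)=(1-t^2)/2$. Then $\int\log T\,d\nu=\log2-2$, so $m_0=e/\pi<1$.

The density of $\nu^{\otimes n}$ is at least $e^{-nH}$ on $K_{n,\beta}$. It is at most $e^{-nH+\beta\sqrt n/2}$ on the subset where $s^2n-\sqrt n\le\|x\|^2\le s^2n$. By the central limit theorem, the $\nu^{\otimes n}$-measure of this subset has a positive limit. Thus, as $n\to\infty$,
\begin{equation}\label{volume}
e^{nH-o(n)}\le|K_{n,\beta}|\le e^{nH}.
\end{equation}

\begin{lem}\label{large}
Let $\beta\ge0$ and $m>m_\beta$. There are $\eps>0$ and $n_0$, depending only on $\beta$ and $m$, such that for all $n\ge n_0$ and all $0\le p\le n$,
\[
R_p(K_{n,\beta})\le\max\big\{m^{n\alpha},\,e^{-\eps n(1-2\alpha)}\big\}.
\]
\end{lem}

\begin{proof}
Write $K=K_{n,\beta}$. By (\ref{holder}) and the Blaschke--Santal\'o inequality, it suffices to find $\eps>0$ such that, for large $n$, every convex body $M\subseteq K$ with $|M|\ge e^{-\eps n}|K|$ satisfies
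\begin{equation}\label{goal}
|M|\,|(M-g)^\circ|\le m^n|B|^2,\qquad g=g(M).
\end{equation}

{\em Choice of parameters.} Define $\zeta:[0,1]\to[0,1]$ by $\nu\{|t|\ge\zeta(u)\}=u$, and let $\bar\zeta(u)=\frac1u\int_0^u\zeta$, with $\bar\zeta(0)=1$. Both functions are continuous and decreasing, and $\bar\zeta(1)>0$. Since $u\bar\zeta(u)=T(\zeta(u))$, we have $\int_0^1\log\bar\zeta=1+\int\log T\,d\nu$. So we can fix $0<\gamma<\bar\zeta(1)$ with
\begin{equation}\label{gamma}
\frac1\pi\exp\Big(H-\int_0^1\log(\bar\zeta-\gamma)\Big)<m .
\end{equation}
Put $\lambda=2\gamma\rho(1)$. For $\delta>0$ let $\nu_\delta$ be the probability measure on $\R$ with density
\[
Z_\delta^{-1}\exp\big(-\beta t^2/2-(|t|-1)_+^2/\delta\big),
\]
and let $H_\delta=\log Z_\delta+\beta(s+\delta)^2/2+\delta$. Then $H_\delta\to H$ as $\delta\to0$. Fix $\delta$ with $H_\delta\le H+\lambda^2$, and then fix $0<\eps<\min\{\lambda^2,\delta^2/2\}$.

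{\em The centroid.} Suppose $g\ne0$ and let $u=g/\|g\|$. By Gr\"unbaum's inequality, the half-space $\{\langle x,u\rangle\ge\|g\|\}$ contains at least $1/e$ of the volume of $M$. By Hoeffding's inequality, its $\nu^{\otimes n}$-measure is at most $e^{-\|g\|^2/2}$. Hence $e^{-1-\eps n}|K|\le e^{nH-\|g\|^2/2}$. With (\ref{volume}) this gives $\|g\|\le\delta\sqrt n$ for large $n$. Thus $M-g$ lies in the $1$-symmetric body $K'=K+\delta\sqrt nB$. Let $\widetilde M\subseteq K'$ be the body that Lemma \ref{symm} associates with $M-g$.

{\em A typical point of $\widetilde M$.} Let
\[
E=\{x:\ x_i^*\ge b_i\ \text{ for all } i\},\qquad b_i=\zeta\Big(\frac{i-1}n\Big)-\gamma .
\]
The restriction of $\nu_\delta$ to $[-1,1]$ is proportional to $\nu$, and $\rho\ge\rho(1)$ there. So if $b_i>0$, then
\[
\nu_\delta\{|t|\ge b_i\}\ge\nu\{|t|\ge b_i\}\ge\frac{i-1}n+\lambda .
\]
The inequality $x_i^*<b_i$ means that at most $i-1$ coordinates of $x$ have modulus at least $b_i$. Hoeffding's inequality and a union bound give $\nu_\delta^{\otimes n}(\R^n\setminus E)\le ne^{-2\lambda^2n}$.

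On $K'$ we have $\beta\|x\|^2\le\beta(s+\delta)^2n$ and $\sum_i(|x_i|-1)_+^2\le\delta^2n$. So the density of $\nu_\delta^{\otimes n}$ is at least $e^{-nH_\delta}$ on $K'$. For large $n$, by (\ref{volume}),
\[
|K'\setminus E|\le ne^{n(H-\lambda^2)}<e^{-\eps n}|K|\le|\widetilde M| .
\]
Hence there is a point $x\in\widetilde M\cap E$. It satisfies $x_1^*+\dots+x_k^*\ge k\,(\bar\zeta(k/n)-\gamma)>0$ for all $k$. By Lemma \ref{symm} and (\ref{volume}),
\[
\frac{|M|\,|(M-g)^\circ|}{|B|^2}\le\frac{2^ne^{nH}}{n!\,|B|^2}\prod_{k=1}^n\big(\bar\zeta(k/n)-\gamma\big)^{-1}.
\]
Since $(n!\,|B|^2)^{1/n}\to2\pi$, the $n$-th root of the right side tends to the left side of (\ref{gamma}). This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
The value $p=1$ corresponds to $\alpha=\frac1{n+1}$. For $p\le1$ we have $p\le(n+1)\alpha\le1$. So (\ref{convex}), $R_1\le1$ and Lemma \ref{cube1} give
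\[
R_p(Q)\le R_1(Q)^{(n+1)\alpha}\le R_1(Q)^p\le Cn^{-p/2}.
\]

Let $1\le p\le n/2$. As $R_p\le1$, we may assume that $n$ is larger than an absolute constant. The value $p=n/2$ corresponds to $\alpha=\frac13$. Lemma \ref{large} with $\beta=0$ and $m=0.9>e/\pi$ gives $R_{n/2}(Q)\le e^{-c_1n}$. Write $\alpha=\frac{1-t}{n+1}+\frac t3$ with $t\in[0,1]$. Then $nt\ge3n\alpha-3\ge2p-3$. By (\ref{convex}) and Lemma \ref{cube1},
\[
R_p(Q)\le\Big(\frac C{\sqrt n}\Big)^{1-t}e^{-c_1nt}\le\frac C{\sqrt n}\big(\sqrt n\,e^{-c_1n}\big)^t\le\frac C{\sqrt n}\,e^{-c_1nt/2}\le\frac{Ce^{3c_1/2}}{\sqrt n}\,e^{-c_1p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
We take $K_n=K_{n,\beta}$ with a large fixed $\beta$. Since $\|x\|^2\le s^2n$ on $K_n$, we have $L_{K_n}\le s|K_n|^{-1/n}$. Also $L_B\to(2\pi e)^{-1/2}$. By (\ref{volume}),
\begin{equation}\label{ellbeta}
\liminf_{n\to\infty}\ell(K_n)\ge\ell_\beta:=\frac{e^H}{s\sqrt{2\pi e}} .
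\end{equation}
Let $\eta$ be the probability that a standard Gaussian variable exceeds $\sqrt\beta$ in modulus. We claim that, as $\beta\to\infty$,
\begin{equation}\label{asymp}
\log\ell_\beta=-\eta+o(\eta),\qquad\log m_\beta=-\eta+o(\eta).
\end{equation}

Put $Y(t)=e^{-\beta(1-t^2)/2}$ and $y=\int Y\,d\nu=2\rho(1)$. We have $Z=\sqrt{2\pi/\beta}\,(1-\eta)$, and integration by parts gives $\beta s^2=1-y$. The usual Gaussian tail asymptotics show that $y/(\beta\eta)\to1$. In particular $y^2=o(\eta)$. Therefore
\[
\log\ell_\beta=\log(1-\eta)-\frac y2-\frac12\log(1-y)=-\eta+o(\eta).
\]
Next, $T=2\rho\,(1-Y)/\beta$ and $\int\log\rho\,d\nu=-H$. Hence
\[
\log\frac{m_\beta}{\ell_\beta^2}=\log(1-y)-\int\log(1-Y)\,d\nu=O(y^2)+\sum_{k\ge2}\frac1k\int Y^kd\nu .
\]
Since $\rho Y^{-1}=\rho(1)$, we have $\int Y^kd\nu=y\int_0^1Y^{k-1}dt$. For $k\ge2$, the quantity $\beta\int_0^1Y^{k-1}dt$ tends to $\frac1{k-1}$. It is at most $\frac2{k-1}$, because $1-t^2\ge1-t$. By dominated convergence, the last series equals
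\[
(1+o(1))\,\frac y\beta\sum_{k\ge2}\frac1{k(k-1)}=\eta+o(\eta).
\]
This proves (\ref{asymp}).

By (\ref{asymp}) we can fix $\beta$ with $m_\beta<\ell_\beta^\theta<1$. Choose $m,m'$ with $m_\beta<m<m'<\ell_\beta^\theta$, and let $\eps$ be given by Lemma \ref{large}. Choose $0<\delta\le\frac12$ so small that $m^\delta\ge e^{-\eps/3}$ and $(m/m')^{2/3}\le e^{-\delta}$. If $p\le\delta n$, then $\alpha\le\min\{\delta,\frac13\}$ and $n\alpha\ge\frac23p$. So $e^{-\eps n(1-2\alpha)}\le m^{n\alpha}$. For large $n$, Lemma \ref{large} and (\ref{ellbeta}) now give
\[
R_p(K_n)\le m^{n\alpha}\le\Big(\frac m{m'}\Big)^{n\alpha}\ell(K_n)^{\theta n\alpha}\le e^{-\delta p}\,\ell(K_n)^{\theta n\alpha}.\qedhere
\]
\end{proof}

\end{document}
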